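\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nn}[1]{\mathbf N^{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\J}{\mathcal J}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Propagation of Gelfand--Shilov singularities]{A short proof of the propagation of Gelfand--Shilov singularities for quadratic Hamiltonians}
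\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carypis and Wahlberg proved that the Gelfand--Shilov wave front set propagates inside the singular space for Schr\"odinger equations whose Hamiltonian is a quadratic form with non-negative real part. We give a short elementary proof of their theorem, including the continuity of the propagator on the projective Gelfand--Shilov spaces and their duals. The main step is a Gaussian bound for the matrix of the propagator between wave packets. It follows from a complex phase space translation and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the phase space singularities of solutions to
\begin{equation}\label{eq:cauchy}
\left\{
\begin{array}{rl}
\partial_t u(t,x) + q^w(x,D) u(t,x) & = 0, \qquad t \geqslant 0, \quad x \in \rr d, \\
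u(0,\cdot) & = u_0.
\end{array}
\right.
\end{equation}
Here $q^w(x,D)$ is the Weyl quantization of $q(X) = \la X, QX \ra$, $X \in \rr{2d}$, where $Q \in \cc{2d \times 2d}$ is symmetric and $\re Q \geqslant 0$. The datum $u_0$ belongs to the dual of the projective Gelfand--Shilov space $\Sigma_s(\rr d)$, $s>1/2$. Singularities are measured by the $s$-Gelfand--Shilov wave front set $WF^s$. It consists of the directions in which the short-time Fourier transform fails to be $O(e^{-A|z|^{1/s}})$ for all $A>0$.

The Hamilton map of $q$ and the singular space of Hitrik and Pravda-Starov \cite{HP} are
\begin{equation*}
F = \J Q, \quad \J = \begin{pmatrix} 0 & I \\ -I & 0 \end{pmatrix},
\qquad
S = \rr{2d} \cap \bigcap_{j=0}^{2d-1} \Ker \big[ \re F (\im F)^j \big].
\end{equation*}
The theorem of Carypis and Wahlberg \cite{CW} says that the propagator of \eqref{eq:cauchy} acts continuously on $\Sigma_s(\rr d)$ and on $\Sigma_s'(\rr d)$, and that
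\begin{equation}\label{eq:main}
WF^s(e^{-tq^w(x,D)} u_0) \subseteq \left( e^{2t \im F} \left( WF^s(u_0) \cap S \right) \right) \cap S, \quad t>0,
\end{equation}
for every $s>1/2$ and $u_0 \in \Sigma_s'(\rr d)$. Our purpose is to give a simple proof.

The proof in \cite{CW} follows the plan of Pravda-Starov, Rodino and Wahlberg \cite{PRW} for the Gabor wave front set. It starts from H\"ormander's representation \cite{Hormander} of the Schwartz kernel of the propagator as an oscillatory integral attached to a positive Lagrangian. It then builds a calculus for $WF^s$ covering metaplectic operators, tensor products, pullbacks, pseudodifferential operators and kernels. Wahlberg's later study \cite{Wahlberg} of the semigroup on $\Sigma_s$ also rests on H\"ormander's representation. White \cite{White} found another route for $s=1/2$ and tempered data, where he obtained equality in \eqref{eq:main}. It uses the Bergman form of Fourier integral operators in the complex domain and the positivity theory of \cite{CHS}.

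We need neither a representation of the propagator nor a calculus for $WF^s$. Everything follows from the estimate
\begin{equation}\label{eq:introbound}
|(e^{-tq^w(x,D)} \fy_w, \fy_z)| \leqslant \exp \left( -c \, |z - e^{-2itF} w|^2 \right), \quad z,w \in \rr{2d},
\end{equation}
for small $t \geqslant 0$, where $c>0$ and $\fy_z$ is the Gaussian wave packet centered at $z$. The norm in the exponent is that of $\cc{2d}$, so the estimate describes transport and damping at once. It shows that a singularity can survive only if its trajectory under the complex flow $e^{-2itF}$ stays real, and real trajectories lie in $S$. To prove \eqref{eq:introbound} we insert a complex phase space translation in the inner product and use that the propagator is a contraction on $L^2$. Beyond textbook analysis, the only result we quote is the existence of this contraction semigroup, which is how the propagator is defined in \cite{CW}.

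Several ingredients are borrowed. Conjugating with an exponential and optimizing the exponent is Davies' method for heat kernels \cite{Davies}. The intertwining relation in Lemma \ref{lem:intertwine} is known. Its infinitesimal form is in \cite{Hormander}, and complex translations of Gaussians under quadratic evolutions are treated in \cite{GS,LST,Viola,GRT,Giacchi}. Closest to our use of it is Giacchi \cite{Giacchi}, who combines it with $L^2$ boundedness to prove positivity of a complex symplectic matrix. Deducing propagation from the decay of a matrix of wave packets is a standard scheme, see \cite{CNR} and, on the Bargmann side, \cite{White}. Trapasso \cite{Trapasso} has estimated this matrix by means of the Mehler formula, under further assumptions on $F$ and $S$. The use of intermediate times to detect $S$ comes from \cite{PRW}. Our contribution is the direct derivation of \eqref{eq:introbound} and the short path from it to \eqref{eq:main}.

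Section \ref{sec:prelim} fixes notation, and Section \ref{sec:seminorm} reproves a standard description of $\Sigma_s$. Section \ref{sec:linop} shows that a bound like \eqref{eq:introbound} implies continuity and propagation of singularities. We prove \eqref{eq:introbound} in Section \ref{sec:propagator} and the theorem in Section \ref{sec:propsing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

On $\cc n$ the form $\la \cdot,\cdot \ra$ is bilinear and $|\cdot|$ is the Hermitian norm. The inner product $(\cdot,\cdot)$ on $L^2 = L^2(\rr d)$ is conjugate linear in its second argument, and $\cS$ is the Schwartz space. The symplectic form is $\sigma(X,Y) = \la \J X, Y \ra$. The letters $z,w$ denote points of $\rr{2d}$, and $X,Y$ denote points of $\cc{2d}$. The sign $\lesssim$ allows a constant factor that may depend on fixed parameters but not on these points.

We fix $s>1/2$ and put $\omega(X) = |X|^{1/s}$. Then $e^{-\omega} \in L^1(\rr{2d})$, and
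\begin{equation}\label{eq:weight}
|X| \leqslant C(|Y| + |Y'|) \quad \Longrightarrow \quad \omega(X) \leqslant (2C)^{1/s} \big( \omega(Y) + \omega(Y') \big).
\end{equation}

Let $D = -i\partial$ and $Z = (Z_1,\dots,Z_{2d}) = (x,D)$. We write $Z^\gamma = x^\alpha D^\beta$ for $\gamma = (\alpha,\beta) \in \nn{2d}$. Since $Q$ is symmetric, $q^w = q^w(x,D) = \sum_{j,k} Q_{jk} Z_j Z_k$.

\subsection{Phase space translations}

For $X = (y,\eta)$ set
\begin{equation}\label{eq:rho}
\rho(X) f(x) = e^{i \la \eta, x - y/2 \ra} f(x-y).
\end{equation}
For real $X$ this is a unitary operator on $L^2$, and we abbreviate $f_z = \rho(z) f$. For complex $X$ we apply it only to polynomials times Gaussians. By a \emph{Gaussian} we mean a function $e^p$, where $p$ is a complex polynomial of degree two whose quadratic part has negative definite real part. Each $\rho(X)$ maps Gaussians to Gaussians. Directly from \eqref{eq:rho},
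\begin{align}
Z_j \rho(X) & = \rho(X) (Z_j + X_j), \label{eq:shift} \\
\rho(X) \rho(Y) & = e^{i\sigma(X,Y)/2} \rho(X+Y) = e^{i\sigma(X,Y)} \rho(Y) \rho(X). \label{eq:weyl}
\end{align}

\subsection{Gelfand--Shilov spaces and the short-time Fourier transform}

The Fr\'echet space $\Sigma_s = \Sigma_s(\rr d)$ consists of the smooth functions $f$ such that
\begin{equation*}
\| f \|_h = \sup_{\gamma \in \nn{2d}} \frac{\| Z^\gamma f \|_{L^\infty}}{h^{|\gamma|} \gamma!^s} < \infty \quad \text{for all } h>0.
\end{equation*}
It contains the Gaussian $\fy(x) = \pi^{-d/4} e^{-|x|^2/2}$, because Cauchy's inequalities give $\| Z^\gamma \fy \|_{L^\infty} \leqslant C^{|\gamma|+1} \gamma!^{1/2}$. Elements $u$ of the dual $\Sigma_s'$ act conjugate linearly, and we write $(u,f)$ for the action. The dual may be given either the weak$^*$ or the strong topology.

A \emph{window} is a function $\psi \in \Sigma_s$ normalized by $\| \psi \|_{L^2} = 1$. The short-time Fourier transform is $V_\psi u(z) = (u,\psi_z)$. It has the same modulus as the transform used in \cite{CW}. For $u,f \in L^2$ Plancherel's theorem gives
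\begin{equation}\label{eq:moyal}
(u,f) = (2\pi)^{-d} \int_{\rr{2d}} V_\psi u(z) \, \overline{V_\psi f(z)} \, dz.
\end{equation}

\section{Seminorms defined by the short-time Fourier transform}\label{sec:seminorm}

The following facts are well known (cf.\ \cite{GZ,Toft}). We include a proof to keep the paper self-contained.

\begin{lem}\label{lem:stft}
Let $\psi$ be a window and set $N_A^\psi(f) = \sup_z e^{A\omega(z)} |V_\psi f(z)|$.
\begin{enumerate}
\item[(i)] A function $f \in L^2$ belongs to $\Sigma_s$ if and only if $N_A^\psi(f) < \infty$ for all $A>0$. These norms define the topology of $\Sigma_s$.
\item[(ii)] If $u \in \Sigma_s'$ then $|V_\psi u| \lesssim e^{M\omega}$ for some $M>0$, and \eqref{eq:moyal} holds for all $f \in \Sigma_s$. Moreover $\Sigma_s$ is dense in $\Sigma_s'$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the inequalities $\frac12 e^{r/2} \leqslant \sup_n r^n/n! \leqslant e^r$, $r \geqslant 0$. Let $h>0$. The upper bound gives $|z^\kappa| \leqslant h^{|\kappa|} \kappa!^s e^{B\omega(z)}$ with $B = 2dsh^{-1/s}$. Expanding $Z^\gamma \psi_z = \rho(z)(Z+z)^\gamma \psi$ binomially we obtain
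\begin{equation}\label{eq:packet}
\| \psi_z \|_{2h} \leqslant e^{B\omega(z)} \| \psi \|_h.
\end{equation}
The map $z \mapsto \psi_z$ is continuous into $\cS$. It is then continuous into $\Sigma_s$, since by \eqref{eq:packet} the terms defining $\| \psi_z \|_{4h}$ are $O(2^{-|\gamma|})$ locally uniformly in $z$.

By \eqref{eq:shift} we have $z_j V_\psi f = V_\psi(Z_j f) - V_{Z_j \psi} f$ for $f \in \Sigma_s$. Also
\begin{equation*}
\| Z_j^k \psi \|_{L^1} \leqslant C \max_{|\alpha| \leqslant d+1} \| x^\alpha Z_j^k \psi \|_{L^\infty} \leqslant C_h h^k k!^s, \quad k \geqslant 0.
\end{equation*}
Iteration therefore gives, for all $n \geqslant 0$,
\begin{equation*}
|z_j|^n |V_\psi f(z)| \leqslant \sum_{k=0}^n \binom nk \| Z_j^{n-k} f \|_{L^\infty} \| Z_j^k \psi \|_{L^1} \leqslant C_h (2h)^n n!^s \| f \|_h.
\end{equation*}
Optimizing over $n$ we get $|V_\psi f(z)| \lesssim \| f \|_h \exp(-\frac s2 |z_j/(2h)|^{1/s})$ for each $j$. Given $A$, it follows that $N_A^\psi(f) \lesssim \| f \|_h$ when $h$ is small.

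Conversely, suppose that $f \in L^2$ and all $N_A^\psi(f)$ are finite. By \eqref{eq:packet} the integral in
\begin{equation}\label{eq:inversion}
f = (2\pi)^{-d} \int_{\rr{2d}} V_\psi f(z) \, \psi_z \, dz
\end{equation}
converges absolutely in $\Sigma_s$, and the equality holds by \eqref{eq:moyal}. Hence $f \in \Sigma_s$ and $\| f \|_{2h} \lesssim N_{B+1}^\psi(f)$. This proves (i).

The bound in (ii) follows from \eqref{eq:packet}, and applying $u$ to \eqref{eq:inversion} gives \eqref{eq:moyal}. Finally $u_n = (2\pi)^{-d} \int_{|z| \leqslant n} V_\psi u(z) \psi_z \, dz$ belongs to $\Sigma_s$, and $u_n \to u$ because $|(u - u_n, f)| \lesssim N_{M+1}^\psi(f) \int_{|z|>n} e^{-\omega(z)} dz$.
\end{proof}

\section{The $s$-Gelfand--Shilov wave front set and linear operators}\label{sec:linop}

\begin{defn}[\cite{CW}]
Let $\psi$ be a window and $u \in \Sigma_s'$. The set $WF_\psi^s(u)$ is what remains of $\rr{2d} \setminus 0$ after removing every open cone on which $e^{A\omega} V_\psi u$ is bounded for all $A>0$.
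\end{defn}

In the next result the matrix $T$ is complex. Thus \eqref{eq:wfop} asserts in particular that $T^{-1} z$ is real for every $z \in WF_\psi^s(\cK u)$.

\begin{prop}\label{prop:linop}
Let $\chi,\psi$ be windows, let $T \in \cc{2d \times 2d}$ be invertible, and let $\cK$ be a bounded operator on $L^2$ such that for every $B>0$
\begin{equation}\label{eq:matrix}
|(\cK \chi_w, \psi_z)| \lesssim e^{-B\omega(z - Tw)}, \quad z,w \in \rr{2d}.
\end{equation}
Then $\cK$ is continuous on $\Sigma_s$, it has a unique continuous extension to $\Sigma_s'$, and
\begin{equation}\label{eq:wfop}
WF_\psi^s(\cK u) \subseteq T \, WF_\chi^s(u), \quad u \in \Sigma_s'.
\end{equation}
\end{prop}

\begin{proof}
Put $k(z,w) = (2\pi)^{-d} (\cK \chi_w, \psi_z)$. For $u \in L^2$, formula \eqref{eq:moyal} gives
\begin{equation}\label{eq:kernel}
V_\psi(\cK u)(z) = (u, \cK^* \psi_z) = \int_{\rr{2d}} k(z,w) \, V_\chi u(w) \, dw.
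\end{equation}
We have $|z| \lesssim |z - Tw| + |w|$. By \eqref{eq:weight} and \eqref{eq:matrix}, for every $A>0$ there is thus a $B>0$ such that
\begin{equation}\label{eq:everywhere}
|k(z,w)| \, e^{-B\omega(w)} \lesssim e^{-A\omega(z) - \omega(w)}, \quad z,w \in \rr{2d}.
\end{equation}
Hence $N_A^\psi(\cK u) \lesssim N_B^\chi(u)$, and $\cK$ is continuous on $\Sigma_s$ by Lemma \ref{lem:stft} (i). So is $\cK^*$, since it satisfies \eqref{eq:matrix} with the matrix $T^{-1}$ and the windows exchanged. The formula $(\cK u, f) = (u, \cK^* f)$ now extends $\cK$ continuously to $\Sigma_s'$. By Lemma \ref{lem:stft} (ii) the extension is unique and \eqref{eq:kernel} holds for $u \in \Sigma_s'$.

Let $u \in \Sigma_s'$, with $|V_\chi u| \lesssim e^{M\omega}$. Suppose that $z_0 \in \rr{2d} \setminus 0$ and $T^{-1} z_0 \notin WF_\chi^s(u)$. If $T^{-1} z_0$ is real, choose an open cone $\Omega \subseteq \rr{2d} \setminus 0$ containing it, on which $e^{B\omega} V_\chi u$ is bounded for all $B$. Otherwise put $\Omega = \emptyset$. In both cases $E = T(\rr{2d} \setminus \Omega)$ is a closed cone in $\cc{2d}$ that does not contain $z_0$. For small $\ep>0$ the point $z_0$ therefore lies in the open cone
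\begin{equation*}
\Gamma = \{ z \in \rr{2d} : \dist(z,E) > \ep |z| \}.
\end{equation*}
We claim that for every $A>0$
\begin{equation*}
|k(z,w) \, V_\chi u(w)| \lesssim e^{-A\omega(z) - \omega(w)}, \quad z \in \Gamma, \quad w \in \rr{2d}.
\end{equation*}
For $w \in \Omega$ this follows from \eqref{eq:everywhere}. For $w \notin \Omega$ we have $|z| \leqslant |z - Tw|/\ep$, and hence also $|w| \lesssim |Tw| \lesssim |z - Tw|$. Then $A\omega(z) + (M+1)\omega(w) \leqslant B\omega(z - Tw)$ for large $B$, and the claim follows from \eqref{eq:matrix}. Inserting the claim into \eqref{eq:kernel} shows that $z_0 \notin WF_\psi^s(\cK u)$.
\end{proof}

\begin{cor}
The set $WF^s(u) = WF_\psi^s(u)$ is the same for all windows $\psi$.
\end{cor}

\begin{proof}
By \eqref{eq:weyl} we have $|(\chi_w,\psi_z)| = |V_\psi \chi(z-w)|$. By Lemma \ref{lem:stft} (i), Proposition \ref{prop:linop} applies with $\cK = I$ and $T = I$ to any two windows.
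\end{proof}

\section{The Schr\"odinger propagator on Gaussian wave packets}\label{sec:propagator}

Since $\re Q \geqslant 0$, the closure in $L^2$ of the operator $-q^w$ with domain $\cS$ generates a strongly continuous semigroup of contractions \cite[pp.~425--426]{Hormander}. This semigroup is by definition the propagator $P_t = e^{-tq^w(x,D)}$.

The classical flow is $T_t = e^{-2itF}$. It preserves $\sigma$, because
\begin{equation*}
\sigma(FX,Y) + \sigma(X,FY) = -\la QX,Y \ra + \la X,QY \ra = 0.
\end{equation*}
Recall that $\fy(x) = \pi^{-d/4} e^{-|x|^2/2}$.

\begin{lem}\label{lem:intertwine}
There is a $t_0>0$ such that, for $0 \leqslant t \leqslant t_0$ and $w \in \rr{2d}$, the function $P_t \fy_w$ is a Gaussian and
\begin{equation*}
P_t \rho(X) \fy_w = \rho(T_t X) P_t \fy_w, \quad X \in \cc{2d}.
\end{equation*}
\end{lem}

\begin{proof}
We first find one solution of $(\partial_t + q^w) g = 0$. For a complex symmetric matrix $R$ we have
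\begin{equation*}
q^w e^{\la Rx,x \ra} = \big( \la G(R)x,x \ra + a(R) \big) e^{\la Rx,x \ra},
\end{equation*}
where the symmetric matrix $G(R)$ and the scalar $a(R)$ depend polynomially on $R$. The ordinary differential equations $\dot R = -G(R)$, $\dot b = -a(R)$, with $R(0) = -I/2$ and $b(0) = 0$, have a solution on some interval $[0,t_0]$ on which $\re R$ stays negative definite. Then $g(t) = \pi^{-d/4} e^{\la R(t)x,x \ra + b(t)}$ is a solution with $g(0) = \fy$.

Translations produce further solutions. Let $Y = Y(t) = T_t X$. From \eqref{eq:shift}, and by differentiating \eqref{eq:rho}, we get the identities
\begin{align*}
q^w \circ \rho(Y) & = \rho(Y) \circ \big( q^w + \la 2QY, Z + Y/2 \ra \big), \\
\partial_t \circ \rho(Y) & = \rho(Y) \circ \big( \partial_t + \la i\J \dot Y, Z + Y/2 \ra \big)
\end{align*}
on Gaussians whose coefficients are smooth in $t$. Since $\dot Y = -2i\J QY$ we have $i\J \dot Y = -2QY$. Adding the two identities shows that $\rho(T_t X)$ commutes with $\partial_t + q^w$.

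Consequently $v(t) = \rho(T_t X) \rho(T_t w) g(t)$ is a solution in $C^1([0,t_0],\cS)$. The function $\tau \mapsto P_{t-\tau} v(\tau)$ has derivative zero on $[0,t]$, so $P_t v(0) = v(t)$. That is,
\begin{equation*}
P_t \rho(X) \fy_w = \rho(T_t X) \rho(T_t w) g(t).
\end{equation*}
The case $X=0$ reads $P_t \fy_w = \rho(T_t w) g(t)$, and both assertions follow.
\end{proof}

\begin{prop}\label{prop:gauss}
For $0 \leqslant t \leqslant t_0$ and $C = 1 + \| T_t^{-1} \|^2$,
\begin{equation*}
|(P_t \fy_w, \fy_z)| \leqslant \exp \left( - \frac{|z - T_t w|^2}{4C} \right), \quad z,w \in \rr{2d}.
\end{equation*}
\end{prop}

\begin{proof}
We need two properties of complex translations. First, for Gaussians $f,g$ and $Y = (y,\eta) \in \cc{2d}$, Cauchy's theorem applied to the Gaussian $\zeta \mapsto f(\zeta) \overline{g(\overline \zeta)}$ gives
\begin{equation}\label{eq:adjoint}
(\rho(Y) f, \rho(\overline Y) g) = \int_{\rr d} f(x-y) \, \overline{g(x - \overline y)} \, dx = (f,g).
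\end{equation}
Second, completing the square gives
\begin{equation*}
\| \rho(X) \fy \|_{L^2}^2 = \exp \big( |\im X|^2 + \sigma(\re X, \im X) \big) \leqslant e^{2|X|^2}.
\end{equation*}
By \eqref{eq:weyl} and the unitarity of $\rho(w)$ it follows that
\begin{equation}\label{eq:norm}
\| \rho(X) \fy_w \|_{L^2} \leqslant \exp \big( |X|^2 - \im \sigma(X,w) \big).
\end{equation}

Now let $Y \in \cc{2d}$ be arbitrary and put $X = T_t^{-1} Y$, so that $\sigma(X,w) = \sigma(Y,T_t w)$. By \eqref{eq:adjoint} and Lemma \ref{lem:intertwine},
\begin{equation*}
(P_t \fy_w, \fy_z) = (\rho(Y) P_t \fy_w, \rho(\overline Y) \fy_z) = (P_t \rho(X) \fy_w, \rho(\overline Y) \fy_z).
\end{equation*}
Since $P_t$ is a contraction, the Cauchy--Schwarz inequality and \eqref{eq:norm} give
\begin{align*}
|(P_t \fy_w, \fy_z)|
& \leqslant \exp \big( |X|^2 - \im \sigma(X,w) + |Y|^2 + \im \sigma(Y,z) \big) \\
& \leqslant \exp \big( C|Y|^2 + \im \la \J Y, z - T_t w \ra \big).
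\end{align*}
Choose $Y$ so that $\J Y = -i \, \overline{(z - T_t w)}/(2C)$. As $|\J Y| = |Y|$, the exponent becomes $-|z - T_t w|^2/(4C)$.
\end{proof}

\section{Propagation of singularities for Schr\"odinger equations}\label{sec:propsing}

\begin{thm}[Carypis and Wahlberg \cite{CW}]
Let $s>1/2$ and let $Q \in \cc{2d \times 2d}$ be symmetric with $\re Q \geqslant 0$. For each $t \geqslant 0$ the propagator $e^{-tq^w(x,D)}$ is continuous on $\Sigma_s(\rr d)$ and has a unique continuous extension to $\Sigma_s'(\rr d)$. For $u \in \Sigma_s'(\rr d)$ and $t>0$,
\begin{equation*}
WF^s(e^{-tq^w(x,D)} u) \subseteq \left( e^{2t \im F} \left( WF^s(u) \cap S \right) \right) \cap S.
\end{equation*}
\end{thm}

\begin{proof}
Since $1/s<2$, Proposition \ref{prop:gauss} implies \eqref{eq:matrix} for $\cK = P_t$, $T = T_t$ and $\chi = \psi = \fy$, provided $t \leqslant t_0$. For these $t$, Proposition \ref{prop:linop} gives the continuity statements and the inclusion
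\begin{equation}\label{eq:flow}
WF^s(P_t u) \subseteq T_t \, WF^s(u), \quad u \in \Sigma_s'.
\end{equation}
They extend to all $t \geqslant 0$ because $P_t = (P_{t/n})^n$ and $T_t = (T_{t/n})^n$. By density the semigroup law holds on $\Sigma_s'$.

Let $t>0$ and $z \in WF^s(P_t u)$. Writing $P_t u = P_\tau (P_{t-\tau} u)$ we get from \eqref{eq:flow}
\begin{equation}\label{eq:real}
e^{2i\tau F} z \in WF^s(P_{t-\tau} u) \subseteq \rr{2d}, \quad 0 \leqslant \tau \leqslant t.
\end{equation}
Differentiation at $\tau = 0$ shows that $z^{(j)} = (iF)^j z$ is real for every $j \geqslant 0$. The imaginary and real parts of the equation $z^{(j+1)} = iF z^{(j)}$ are therefore
\begin{equation*}
(\re F) z^{(j)} = 0, \qquad z^{(j+1)} = -(\im F) z^{(j)}.
\end{equation*}
Thus $z^{(j)} = (-\im F)^j z$, and $\re F (\im F)^k z^{(j)} = 0$ for all $j,k \geqslant 0$. So every $z^{(j)}$ lies in $S$. In particular $z \in S$, and
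\begin{equation*}
w = e^{2itF} z = \sum_{j=0}^\infty \frac{(2t)^j}{j!} z^{(j)} = e^{-2t \im F} z
\end{equation*}
belongs to $S$. By \eqref{eq:real} with $\tau = t$ we also have $w \in WF^s(u)$. Hence $z = e^{2t \im F} w$ with $w \in WF^s(u) \cap S$.
\end{proof}

\end{document}
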